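# Subcritical superprocesses: an exact survival criterion, and when it reduces to L log L

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Ren, Song and Sun proved an $L\log L$ criterion and a double limit theorem for subcritical superprocesses, under a hypothesis of intrinsic ultracontractivity type. We replace that hypothesis by convergence of the normalised mean measure, with no rate and no uniformity in the starting point. In this generality we find the exact criterion, and we show that under it all the conditional limits hold in total variation. We then prove that the criterion reduces to $L\log L$ for every branching mechanism if and only if the spine has an $L^2$ spectral gap. Under geometric ergodicity we also obtain the Yaglom limit in total variation with no logarithmic moment condition, and we find the size of the conditioned population when the criterion fails.

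## 1. Introduction

### 1.1 The model

Let $E$ be a Polish space, $\mathcal M$ the space of finite measures on $E$ with the weak topology, and $\mathcal M^\circ=\mathcal M\setminus\{0\}$. For a signed measure put $\|\rho\|=\sup_{|f|\le1}|\rho(f)|$. Let $(\xi,\Pi_x)$ be a Borel right process on $E$ with lifetime $\zeta$, and let
$$\psi(x,z)=-\beta(x)z+\sigma(x)^2z^2+\int_{(0,\infty)}(e^{-zu}-1+zu)\,\pi(x,du).$$
Here $\beta,\sigma$ are bounded Borel functions and $\pi$ is a kernel with
$$B:=\sup_x\Big[\sigma(x)^2+\int (u\wedge u^2)\,\pi(x,du)\Big]<\infty .$$
Let $(X,P_\mu)$ be the $(\xi,\psi)$-superprocess [13]. Thus $P_\mu[e^{-X_t(f)}]=e^{-\mu(V_tf)}$ and $P_\mu[X_t(f)]=\mu(T_tf)$, where $V_t$ is the cumulant semigroup and
$$T_tf(x)=\Pi_x\big[e^{\int_0^t\beta(\xi_s)ds}f(\xi_t);\,t<\zeta\big].$$
Put $v_t(x)=-\log P_{\delta_x}(X_t=0)$. We always assume:

**(A1)** There are $\lambda<0$, a bounded Borel function $\phi>0$ and a probability measure $\nu$ with $\nu(\phi)=1$, $T_t\phi=e^{\lambda t}\phi$ and $\nu T_t=e^{\lambda t}\nu$.

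Write
$$\alpha=-\lambda,\qquad \bar\phi=\sup\phi,\qquad \hat T_t=e^{-\lambda t}T_t,\qquad a(t)=\nu(v_t),\qquad k(t)=e^{-\lambda t}a(t).$$
For $\mu\in\mathcal M^\circ$ and finite $t,r\ge0$ define
$$Q^\mu_{t,r}=P_\mu(X_t\in\cdot\mid X_{t+r}\ne0),\qquad Q^\mu_{t,\infty}(d\eta)=\frac{\eta(\phi)}{e^{\lambda t}\mu(\phi)}P_\mu(X_t\in d\eta).$$
A *quasi-stationary distribution* (QSD) is a probability $Y$ on $\mathcal M^\circ$ with $P_Y(X_t\in\cdot\mid X_t\neq0)=Y$ for all $t$. For any probability $Y$ on $\mathcal M^\circ$ put $Y^{[r]}=P_Y(X_0\in\cdot\mid X_r\ne0)$. The $L\log L$ integral is
$$\mathcal E=\int\nu(dx)\int u\phi(x)\log^+\big(u\phi(x)\big)\,\pi(x,du).$$

### 1.2 Previous results

For Galton–Watson processes, the subcritical $L\log L$ criterion is due to Heathcote, Seneta and Vere-Jones [8], and the double limit theorem to Pakes [17]. The spine approach goes back to Lyons, Pemantle and Peres [16].

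For superprocesses with general $\psi$, the best results I know are those of Liu, Ren, Song and Sun [14, 15]. Besides (A1), they assume:

**(U)** For all $t>0$ we have $a(t)<\infty$ and $|\hat T_tf-\nu(f)\phi|\le\epsilon_t\,\nu(f)\phi$ for all $\nu$-integrable $f\ge0$, where $\epsilon_t<\infty$ and $\epsilon_t\to0$.

Under (U) they prove that $Q^\mu_{t,r}$ has a weak limit $Q_{\infty,r}$ as $t\to\infty$, and that $Q^\mu_{t,r}\to Q^\mu_{t,\infty}$ setwise as $r\to\infty$. Their main theorems [15, Theorems 1.3 and 1.4] say that $\mathcal E<\infty$ is equivalent to each of the following:

- $\liminf_t e^{-\lambda t}P_\mu(X_t\ne0)>0$;
- $\int\eta(\phi)\,Q_{\infty,0}(d\eta)<\infty$;
- $Q_{\infty,r}$ converges setwise as $r\to\infty$;
- $Q^\mu_{t,\infty}$ converges weakly as $t\to\infty$.

In that case the two iterated limits and the weak joint limit coincide. Hypothesis (U) excludes super-Brownian motion on $\mathbb R^d$ and super-Ornstein–Uhlenbeck processes.

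Related work treats quadratic branching [6], binary particle systems [4], and critical processes or processes with immigration under second moments and a uniform hypothesis [9]. In the supercritical case, Bansaye, Berah and Cloez [2] give a sufficient $L\log L$ condition for particle systems under weighted ergodicity. André and Duchamps [1] give an exact condition for supercritical Galton–Watson processes with countably many types, and an example in which the classical condition is not necessary.

### 1.3 New results

We replace (U) by two weaker assumptions.

**(A2)** $\sup_{t,x}\hat T_t1(x)<\infty$, and $\|\delta_x\hat T_t-\phi(x)\nu\|\to0$ as $t\to\infty$ for each $x$.

**(A3)** $v_\tau$ is bounded for some $\tau>0$.

Condition (A3) holds, for example, if $\inf\sigma^2>0$ (see Section 2).

The *spine* is the conservative Markov process with semigroup $S_tf=\phi^{-1}\hat T_t(\phi f)$. Its invariant probability is $m=\phi\nu$. We write $\tilde\Pi_x$ for its law and keep the letter $\xi$ for its path. Put
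$$h_s(x)=\int_{(e^s,\infty)}u\,\pi(x,du)\quad(s\ge0),\qquad I=\int_0^\infty h_s(\xi_s)\,ds .$$

**Theorem 1 (exact criterion).** *Assume (A1)–(A3). The limit $K=\lim_{t\to\infty} k(t)\in[0,\infty)$ exists, and $e^{-\lambda t}P_\mu(X_t\ne0)\to K\mu(\phi)$ for all $\mu\in\mathcal M$. For any $x\in E$ and $\mu\in\mathcal M^\circ$, the following are equivalent.*

(a) *$I<\infty$ $\tilde\Pi_x$-a.s.*

(b) *$K>0$.*

(c) *There is a QSD $Y$ with $\int\eta(\phi)\,Y(d\eta)<\infty$.*

(d) *There is a QSD $Y$ such that $Y^{[r]}$ converges weakly as $r\to\infty$.*

(e) *$Q^\mu_{t,\infty}$ converges weakly as $t\to\infty$.*

*If they hold, there is a QSD $Q_{\infty,0}$, independent of $\mu$ and with mean measure $\nu/K$, with the following properties. Put $Q_{\infty,r}=Q_{\infty,0}^{[r]}$ and $Q_{\infty,\infty}(d\eta)=K\eta(\phi)Q_{\infty,0}(d\eta)$. Then*
$$\lim_{t\to\infty}\ \sup_{0\le r\le\infty}\|Q^\mu_{t,r}-Q_{\infty,r}\|=0,\qquad \lim_{r\to\infty}\|Q_{\infty,r}-Q_{\infty,\infty}\|=0,$$
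*and $\|Q^\mu_{t,r}-Q^\mu_{t,\infty}\|\to0$ as $r\to\infty$ for each $t$. In particular, both iterated limits and the joint limit exist in total variation and equal $Q_{\infty,\infty}$.*

We shall see that $\mathcal E<\infty$ means that $I$ has finite *mean* for the stationary spine, whereas (a) only asks that $I$ be finite. The next theorem says exactly when these agree. Let $\mathcal A$ be the generator of $(S_t)$ on $L^2(m)$.

**(SG)** There is $\gamma>0$ with $\|\mathcal Af\|_2\ge\gamma\|f\|_2$ for all $f\in D(\mathcal A)$ with $m(f)=0$.

For a reversible spine this is the Poincaré inequality. In general it is a spectral gap in the singular value sense; compare [3].

**Theorem 2 (range of validity of $L\log L$).** *Under (A1)–(A3), $\mathcal E<\infty$ implies (a)–(e). For fixed $(\xi,\beta)$ satisfying (A1) and (A2), the following are equivalent.*

(i) *(SG) holds.*

(ii) *For every $(\sigma,\pi)$ for which (A3) holds, statements (a)–(e) are equivalent to $\mathcal E<\infty$.*

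To describe the conditioned process also when $K=0$, we assume geometric ergodicity. Write $\|f\|_W=\sup|f|/W$.

**(G)** There are a Borel function $W:E\to[1,\infty)$ with $\nu(W)<\infty$, and a bounded function $\varepsilon(t)\to0$, such that $\|\hat T_tf-\nu(f)\phi\|_W\le\varepsilon(t)\|f\|_W$ whenever $\|f\|_W<\infty$.

**Theorem 3 (no logarithmic moment).** *Assume (A1)–(A3) and (G). There is a QSD $Q_{\infty,0}$ such that the following hold for all $\mu\in\mathcal M^\circ$ with $\mu(W)<\infty$.*

(i) *In total variation, $Q^\mu_{t,r}\to Q_{\infty,0}^{[r]}$ as $t\to\infty$ for each $r<\infty$, and $Q^\mu_{t,r}\to Q^\mu_{t,\infty}$ as $r\to\infty$ for each $t<\infty$.*

(ii) *We have*
$$\lim_{s,t\to\infty}\ \sup_{s\le r<\infty}\left|Q^\mu_{t,r}\Big(\eta(W)\le\frac1{a(s)}\Big)-\frac{k(r)\,k(t+s)}{k(s)\,k(t+r)}\right|=0 .$$

**Comparison with [15].** Hypothesis (U) implies (G) with $W=1$, and hence (A2). It implies (A3), because $v_2\le T_1v_1\le C\phi$. It also gives a time $t$ with $\|S_tf\|_2\le\frac12\|f\|_2$ whenever $m(f)=0$. Then $\frac12\|f\|_2\le\|f-S_tf\|_2\le t\|\mathcal Af\|_2$, which is (SG).

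So Theorems 1–3 contain Theorems 1.1–1.4 of [15]. Even under (U), they add convergence in total variation as $t\to\infty$, uniformity in $r$, and Theorem 3(ii). Section 7 gives examples outside (U). We make no claim about the Yaglom limit when $K=0$ and (G) fails.

## 2. Preliminaries

**The cumulant semigroup.** We use the following standard facts [13, Chapters 1–2]. There are kernels $\ell_t,L_t$ with
$$V_tf(x)=\ell_t(x,f)+\int_{\mathcal M^\circ}(1-e^{-\eta(f)})\,L_t(x,d\eta).$$
Extend $V_t$ to $[0,\infty]$-valued $f$ by monotone limits. Then $V_t$ is monotone, concave and subadditive, $V_tf\le T_tf$, and $V_tv_s=v_{t+s}$. The functions $v_t=V_t\infty$ are strictly positive and nonincreasing in $t$.

If $v_s$ is bounded, then $\ell_s=0$ and $L_s(x,\mathcal M^\circ)=v_s(x)$. In that case $X_s$ under $P_\eta$ is distributed as the sum of the points, called *clusters*, of a Poisson process with finite intensity $\eta L_s$.

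Let $\omega(y)=(e^{-y}-1+y)/y$, with $\omega(0)=0$. This function is increasing, $\omega(y)\le1\wedge y$, and $\omega(1)=e^{-1}$. Put
$$q(x,z)=\sigma(x)^2z+\int u\,\omega(zu)\,\pi(x,du),$$
so that $\psi=-\beta z+zq$. For each $x$, $q(x,z)$ decreases to $0$ as $z\downarrow0$. Also $0\le h_y\le B$, and for $y\ge0$,
$$q(x,z)\le B(1+z),\qquad q(x,z)\le Bze^y+h_y(x),\qquad q(x,e^{-y})\ge e^{-1}h_y(x).\tag{2.1}$$

For bounded $f\ge0$, the equation defining $V_tf$ is equivalent to
$$V_tf=T_tf-\int_0^tT_s\big[q(\cdot,V_{t-s}f)V_{t-s}f\big]ds.\tag{2.2}$$
With $A_s=\int_0^sq(\xi_u,V_{t-u}f(\xi_u))\,du$, this gives the Feynman–Kac formula
$$V_tf(x)=\Pi_x\big[e^{\int_0^t\beta(\xi_u)du-A_t}f(\xi_t);t<\zeta\big]=e^{\lambda t}\phi(x)\,\tilde\Pi_x\Big[e^{-A_t}\frac{f}{\phi}(\xi_t)\Big].\tag{2.3}$$
Indeed, regard (2.2) as a linear equation with a given locally bounded potential. The middle expression in (2.3) solves it by the Markov property, and Gronwall's lemma gives uniqueness.

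Suppose $\sigma^2\ge c>0$. Applying (2.3) to $V_s(V_{t-s}f)$ and using $cz\le q(x,z)$ gives, for $s\le t$,
$$V_tf(x)\le c^{-1}e^{\|\beta\|_\infty t}\,\Pi_x\big[e^{-A_s}q(\xi_s,V_{t-s}f(\xi_s));s<\zeta\big].$$
Integrating over $s\in[0,t]$ yields $v_t\le e^{\|\beta\|_\infty t}/(ct)$. So (A3) holds.

**The spine.** By (A2) and bounded convergence, $\|\mu\hat T_t-\mu(\phi)\nu\|\to0$ for every $\mu\in\mathcal M$. Since $\phi$ is bounded, also
$$\|S_t(x,\cdot)-m\|\to0\ \text{ for each }x,\qquad \bar d(t):=\int\|S_t(x,\cdot)-m\|\,m(dx)\to0.\tag{2.4}$$
The spine is a Borel right process, and it has a measurable stationary version $(\xi_s)_{s\in\mathbb R}$. See [15, Section 4.1], where the proofs of these two facts use only (A1). We write $\mathbb P,\mathbb E$ for the stationary version. Right continuity of paths makes $(S_t)$ strongly continuous on $L^2(m)$.

By Fubini's theorem, $\mathbb E I=\int_0^\infty m(h_s)\,ds=\int m(dx)\int u\log^+u\,\pi(x,du)$. We have
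$$\log^+(u\phi)\le\log^+u+1_{\{u>1/\bar\phi\}}\log^+\bar\phi,\qquad \log^+u\le\log^+(u\phi)+1_{\{u>1\}}/\phi,$$
and $m(1/\phi)=1$. Therefore
$$\mathcal E<\infty\iff\mathbb EI<\infty.\tag{2.5}$$

**Survival.** Assume (A1)–(A3) until the end of Section 4. Since $v_s\le T_{s-\tau}v_\tau$, there is $C_0$ with
$$v_s\le C_0e^{\lambda s}\qquad(s\ge\tau).\tag{2.6}$$

Let $s\ge\tau$. Given $X_t$, write $X_{t+s}$ as the sum of clusters $\eta_1,\dots,\eta_N$ forming a Poisson process of intensity $X_tL_s$. Then $N$ is conditionally Poisson with mean $X_t(v_s)$, and
$$\Delta(t,s):=\mu T_tv_s-P_\mu(X_{t+s}\ne0)=P_\mu[(N-1)^+]=P_\mu\big[X_t(v_s)\,\omega(X_t(v_s))\big].\tag{2.7}$$
If $|F|\le1$ and $F(0)=0$, then
$$\Big|F\Big(\sum\eta_i\Big)-\sum F(\eta_i)\Big|\le(N+1)1_{\{N\ge2\}}\le3(N-1)^+.$$
Taking expectations gives
$$\big\|P_\mu(X_{t+s}\in\cdot\cap\mathcal M^\circ)-\mu T_tL_s\big\|\le3\Delta(t,s).\tag{2.8}$$

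**Lemma 4.** *The function $k$ is nonincreasing on $[\tau,\infty)$, with a finite limit $K$. For all $\mu\in\mathcal M$, both $e^{-\lambda t}P_\mu(X_t\neq0)$ and $e^{-\lambda t}\mu(v_t)$ tend to $K\mu(\phi)$. For each $x$, $t^{-1}\log v_t(x)\to\lambda$.*

*Proof.* Monotonicity follows from $\nu(v_{t+s})\le\nu T_tv_s=e^{\lambda t}a(s)$.

Fix $t$. By (2.6), (2.7) and dominated convergence, $\Delta(t,s)=o(e^{\lambda s})$ as $s\to\infty$. Using (2.6) again,
$$\limsup_{s\to\infty}\big|e^{-\lambda(t+s)}P_\mu(X_{t+s}\ne0)-K\mu(\phi)\big|\le C_0\|\mu\hat T_t-\mu(\phi)\nu\|.$$
The left side does not depend on $t$, so it is zero. The statement for $\mu(v_t)$ follows because $\mu(v_t)\to0$.

For the last claim put $\bar q_s=q(\cdot,e^{\lambda s}\bar\phi)$. These functions are uniformly bounded and $m(\bar q_s)\to0$. By (2.3) and Jensen's inequality,
$$v_t(x)\ge V_t\phi(x)\ge e^{\lambda t}\phi(x)\exp\Big(-\int_0^tS_s\bar q_{t-s}(x)\,ds\Big).$$
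The integral is $o(t)$ by (2.4). The matching upper bound is (2.6). ∎

## 3. The pathwise criterion

For $c>0$ put $I_c^\pm=\int_0^\infty h_{cs}(\xi_{\pm s})\,ds$, so that $I=I_1^+$.

**Lemma 5.** *Either every $I_c^\pm$ is finite $\mathbb P$-a.s., or every $I_c^\pm$ is infinite $\mathbb P$-a.s. Moreover, $\tilde\Pi_x(I_c^+<\infty)=\mathbb P(I_c^+<\infty)$ for all $x$ and $c$.*

The last part of the proof is a form of Tanny's zero–one law for stationary sequences [19].

*Proof.* Since $h$ is bounded, $\{I_c^+<\infty\}$ and $\{I_c^-<\infty\}$ are, up to null sets, tail events at $+\infty$ and $-\infty$ respectively. Two events that depend on times $\le s$ and on times $\ge s+t$ have covariance at most $\bar d(t)$ in absolute value. So both tail $\sigma$-fields are trivial. The Markov property also gives
$$|\tilde\Pi_x(I_c^+<\infty)-\mathbb P(I_c^+<\infty)|\le\|S_t(x,\cdot)-m\|\to0.$$

For $n\in\mathbb Z$ let $H_n(y)=\int_n^{n+1}h_y(\xi_s)\,ds$. This is right continuous in $y$ and decreases to $0$. Take i.i.d. standard exponential variables $e_n$, independent of $\xi$, and put
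$$M_n=\inf\{y\ge0:H_n(y)\le e_n\}.$$
The sequence $(M_n)$ is finite and stationary. Given $\xi$, its terms are independent and $\mathbb P(M_n>y\mid\xi)=1-e^{-H_n(y)}$. By the Borel–Cantelli lemmas and the monotonicity of $h_y$ in $y$, almost surely
$$I^\pm_{c/2}<\infty\ \Rightarrow\ \sum_{n\ge1}H_{\pm n}(cn)<\infty\ \Leftrightarrow\ M_{\pm n}\le cn\text{ for large }n\ \Rightarrow\ I^\pm_{2c}<\infty.\tag{3.1}$$

Suppose $I^+_{c/2}<\infty$ a.s. for one value of $c$; the other sign is symmetric. Then
$$Z_n=\sup_{j\ge0}(M_{n+j}-cj)$$
is a finite stationary sequence, with $Z_n\ge M_n\ge0$ and $Z_{n+1}-Z_n\le c$. Its increments are stationary and bounded above. By Birkhoff's theorem, $Z_n/n$ and $Z_{-n}/n$ therefore converge a.s. in $[-\infty,\infty]$ as $n\to\infty$. By stationarity they tend to $0$ in probability, so both limits are $0$. Hence $M_{\pm n}/n\to0$ a.s., and (3.1) shows that every $I^\pm_{c'}$ is a.s. finite. ∎

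**Proof of (a)⇔(b) in Theorem 1.** Apply (2.3) to $v_t=V_{t-\tau}v_\tau$, integrate against $\nu$, and shift the stationary spine by $t$. This gives
$$k(t)=e^{-\lambda\tau}\,\mathbb E\Big[\frac{v_\tau}{\phi}(\xi_{-\tau})\exp\Big(-\int_\tau^tq\big(\xi_{-s},v_s(\xi_{-s})\big)ds\Big)\Big].$$
The first factor in the expectation is strictly positive and integrable. Hence $K>0$ if and only if $\mathbb P(J<\infty)>0$, where
$$J=\int_\tau^\infty q\big(\xi_{-s},v_s(\xi_{-s})\big)\,ds .$$

By (2.6) and (2.1) with $y=\alpha s/2$,
$$J\le 2BC_0/\alpha+I^-_{\alpha/2}.\tag{3.2}$$

For a reverse bound, note that $V_s\phi\le\bar\phi$. So (2.1) and (2.3) give $v_s\ge V_s\phi\ge e^{-cs}\phi$, with $c=\alpha+B(1+\bar\phi)$. If $\phi(x)\ge e^{-s}$, it follows from (2.1) that $q(x,v_s(x))\ge e^{-1}h_{(c+1)s}(x)$. Thus
$$I^-_{c+1}\le B\tau+eJ+B\int_0^\infty1_{\{\phi(\xi_{-s})<e^{-s}\}}\,ds.\tag{3.3}$$
The last integral has mean $\int_0^\infty\nu(\phi 1_{\{\phi<e^{-s}\}})\,ds\le1$. Now (3.2), (3.3) and Lemma 5 show that $\mathbb P(J<\infty)>0$ if and only if (a) holds. ∎

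## 4. The rest of Theorem 1

On $\mathcal M^\circ$ define
$$\Lambda_t=\frac{P_\mu(X_t\in\cdot\cap\mathcal M^\circ)}{e^{\lambda t}\mu(\phi)},\qquad g_r(\eta)=e^{-\lambda r}P_\eta(X_r\ne0),\qquad g_\infty(\eta)=K\eta(\phi).$$
By (2.6) and Lemma 4, there is $C$ such that
$$0\le g_r(\eta)\le C(1+\eta(1))\quad(0\le r\le\infty),\qquad g_r\to g_\infty\text{ pointwise}.\tag{4.1}$$

**(b) implies (c), (d), (e) and the limit statements.** Fix $s\ge\tau$. Divide (2.8) by $e^{\lambda(t+s)}\mu(\phi)$ and let $t\to\infty$. Since $L_s$ is a bounded kernel, (A2) and Lemma 4 give
$$\limsup_{t\to\infty}\|\Lambda_t-e^{-\lambda s}\nu L_s\|\le3\,(k(s)-K).$$
The right side tends to $0$ as $s\to\infty$. So $(\Lambda_t)$ is Cauchy in total variation. Its limit $\Lambda=\lim_s e^{-\lambda s}\nu L_s$ does not depend on $\mu$ and has mass $K$. Passing to the limit in the Markov property gives
$$\int\Lambda(d\eta)\,P_\eta(X_r\in\cdot\cap\mathcal M^\circ)=e^{\lambda r}\Lambda .$$
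Thus $Q_{\infty,0}:=\Lambda/K$ is a QSD, and $\Lambda(g_r)=K$ for $r<\infty$.

Let $\rho$ be the mean measure of $\Lambda$. For bounded $f\ge0$ and every $n$,
$$\int(\eta(f)\wedge n)\,d\Lambda=\lim_t\int(\eta(f)\wedge n)\,d\Lambda_t\le\lim_t\frac{\mu\hat T_tf}{\mu(\phi)}=\nu(f).$$
So $\rho\le\nu$. On the other hand, Lemma 4 gives
$$K=\Lambda(g_r)\le e^{-\lambda r}\rho(v_r)\to K\rho(\phi).$$
As $K>0$, we get $\rho(\phi)\ge1=\nu(\phi)$. Since $\phi>0$, this forces $\rho=\nu$. In particular $\Lambda(g_\infty)=K$.

Let $w(\eta)=1+\eta(1)$. We now know that $\Lambda_t(w)\to K+1=\Lambda(w)$. Since $(\Lambda-\Lambda_t)^+\le\Lambda$, for every $n$ we have
$$\int w\,d|\Lambda_t-\Lambda|\le2n\|\Lambda_t-\Lambda\|+2\Lambda(w1_{\{w>n\}})+\Lambda_t(w)-\Lambda(w).$$
Hence the left side tends to $0$. By (4.1),
$$\sup_{0\le r\le\infty}\|g_r\Lambda_t-g_r\Lambda\|\to0 .$$

For all $r\in[0,\infty]$ we have $Q^\mu_{t,r}=g_r\Lambda_t/\Lambda_t(g_r)$ and $Q_{\infty,r}=g_r\Lambda/K$. This proves the convergence as $t\to\infty$, uniformly in $r$. The two limits as $r\to\infty$ follow from (4.1) and dominated convergence. Statements (c), (d) and (e) follow.

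**(e)⇒(b).** If $K=0$, then for every $M$,
$$Q^\mu_{t,\infty}(\eta(1)<M)\le M\bar\phi\,\Lambda_t(\mathcal M^\circ)\to0.$$
The open sets $\{\eta(1)<M\}$ exhaust $\mathcal M$. By the portmanteau theorem there is no weak limit.

For the last two implications, note that a QSD $Y$ satisfies $P_Y(X_t\ne0)=e^{\theta t}$ for some real $\theta$. Indeed, this function of $t$ is positive, monotone and multiplicative.

**(c)⇒(b).** The mean measure $\rho$ of $Y$ satisfies $\rho T_t=e^{\theta t}\rho$ and $0<\rho(\phi)<\infty$. Testing against $\phi$ gives $\theta=\lambda$. Then $\phi\rho$ is a finite invariant measure for $(S_t)$, so $\rho=\rho(\phi)\nu$ by (2.4). Hence $e^{\lambda t}\le\rho(v_t)=\rho(\phi)a(t)$, and $K\ge1/\rho(\phi)$.

**(d)⇒(b).** First we show $\theta\ge\lambda$. Otherwise Lemma 4 gives $e^{-\theta t}v_t(x)\to\infty$ for every $x$. By Fatou's lemma, $e^{-\theta t}P_\eta(X_t\ne0)\sim e^{-\theta t}\eta(v_t)\to\infty$ for every $\eta\in\mathcal M^\circ$. A second use of Fatou's lemma contradicts $e^{-\theta t}P_Y(X_t\ne0)=1$.

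If $K=0$, then (4.1) and bounded convergence give
$$Y^{[r]}(\eta(1)<M)=e^{(\lambda-\theta)r}\int_{\{\eta(1)<M\}}g_r\,dY\to0$$
for every $M$. Again there is no weak limit. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

If $\mathcal E<\infty$, then $\mathbb EI<\infty$ by (2.5), and (a) holds by Lemma 5.

**(i)⇒(ii).** Assume (SG) and $\mathcal E=\infty$. We show that $I=\infty$ a.s. by a second moment argument. For related Borel–Cantelli criteria for Markov chains, see [5].

Let $G_t=\int_0^tS_s\,ds$. This operator preserves mean-zero functions, and $\mathcal AG_tf=S_tf-f$. So (SG) gives
$$\|G_tf\|_2\le(2/\gamma)\|f\|_2\qquad\text{whenever }m(f)=0.$$
For $j\ge0$ put
$$U_j=\int_{2^j}^{2^{j+1}}h_{2^{j+1}}(\xi_s)\,ds,\qquad u_j=\mathbb EU_j,\qquad f_j=h_{2^{j+1}}-m(h_{2^{j+1}}).$$
Then $I\ge\sum_jU_j$ and $\|f_j\|_2^2\le B2^{-j}u_j$. By (2.5), $\sum_ju_j\ge\frac12\int_2^\infty m(h_s)\,ds=\infty$.

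Stationarity gives
$$\operatorname{Var}U_j=2\int_0^{2^j}\langle f_j,G_sf_j\rangle\,ds\le\frac{4B}{\gamma}u_j,$$
and, for $i<j$,
$$\operatorname{Cov}(U_i,U_j)=\big\langle f_i,\,G_{2^i}S_{2^j-2^{i+1}}G_{2^j}f_j\big\rangle\le\frac4{\gamma^2}\|f_i\|_2\|f_j\|_2 .$$
By Cauchy–Schwarz, $\big(\sum_{j\le n}\|f_j\|_2\big)^2\le2B\sum_{j\le n}u_j$. Therefore
$$\operatorname{Var}\sum_{j\le n}U_j\le\Big(\frac{4B}\gamma+\frac{8B}{\gamma^2}\Big)\sum_{j\le n}u_j .$$
By Chebyshev's inequality, $\sum_jU_j=\infty$ a.s. So (a) fails, by Lemma 5.

**(ii)⇒(i).** Assume (SG) fails. We construct $(\sigma,\pi)$ satisfying (A3), with $\mathcal E=\infty$ and $I<\infty$ a.s.

*Step 1: small, almost invariant sets.* We claim that for each integer $n\ge3$ there is a Borel set $F_n$ with
$$0<m(F_n)\le\tfrac12,\qquad\int_0^n\mathbb P(\xi_0\notin F_n,\ \xi_s\in F_n)\,ds\le m(F_n).\tag{5.1}$$
The argument is the level-set proof of Cheeger's inequality; compare [11].

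Given $\delta>0$, choose $f\in D(\mathcal A)$ with $m(f)=0$, $\|f\|_2=1$ and $\|\mathcal Af\|_2\le\delta$. Then
$$\mathbb E\big(f(\xi_s)-f(\xi_0)\big)^2=2\langle f,f-S_sf\rangle\le2s\delta.$$
Let $c$ be a median of $f$. Since $\|f-c\|_2\ge1$, one of the two functions $g=(f-c)^\pm$ satisfies $\|g\|_2^2\ge\frac12$. It also satisfies $m(g>0)\le\frac12$. By Cauchy–Schwarz,
$$\mathbb E|g(\xi_s)^2-g(\xi_0)^2|\le2\|g\|_2\sqrt{2s\delta}\le4\sqrt{s\delta}\,\|g\|_2^2 .$$
If $4n^{3/2}\sqrt\delta<1$, it follows that
$$\int_0^\infty dy\int_0^n\mathbb P\big(g(\xi_0)^2\le y<g(\xi_s)^2\big)\,ds<\|g\|_2^2=\int_0^\infty m(g^2>y)\,dy .$$
So $F_n=\{g^2>y\}$ satisfies (5.1) for some $y>0$.

The integrand in (5.1) is at least $m(F_n)/2-\bar d(s)$. Hence $(n/2-1)\,m(F_n)\le\int_0^n\bar d(s)\,ds=o(n)$, and $m(F_n)\to0$.

*Step 2: the branching mechanism.* Splitting according to whether $\xi_0\in F_n$, we get from (5.1) that $\mathbb E\big[1\wedge\int_0^n1_{F_n}(\xi_s)ds\big]\le2m(F_n)$. By stationarity and subadditivity, for every $t>0$,
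$$\mathbb E\Big[1\wedge\int_0^t1_{F_n}(\xi_s)\,ds\Big]\le2\Big(\frac tn+1\Big)m(F_n).\tag{5.2}$$
For $j\ge1$ choose $n_j$ with $2^j/n_j+m(F_{n_j})\le2^{-j}$, and put $t_j=2^j/m(F_{n_j})$. Define
$$\sigma\equiv1,\qquad\pi(x,du)=\sum_{j\ge1}2^{-j}\,1_{F_{n_j}}(x)\,e^{-t_j}\,\delta_{e^{t_j}}(du).$$
Then $B\le2$ and (A3) holds. Moreover,
$$I=\sum_j2^{-j}O_j,\qquad\text{where } O_j=\int_0^{t_j}1_{F_{n_j}}(\xi_s)\,ds .$$
Each term $2^{-j}O_j$ has mean $1$, so $\mathcal E=\infty$ by (2.5). But (5.2) gives $\mathbb E[1\wedge O_j]\le2^{1-j}$. Hence $\sum_jO_j<\infty$ a.s., and $I<\infty$ a.s. By Lemma 5 and Theorem 1, (a)–(e) hold. So (ii) fails. ∎

## 6. Proof of Theorem 3

Fix $\mu\in\mathcal M^\circ$ with $\mu(W)<\infty$, and write $p_t=P_\mu(X_t\ne0)$. By (G), there is $C_1$ with $\hat T_tW\le C_1W$ for all $t$.

**Lemma 6.** *There is $R$ such that $v_t\le R\,a(t)W$ for all large $t$. As $t\to\infty$,*
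$$\frac{a(t+s)}{a(t)}\to e^{\lambda s}\quad(s\in\mathbb R),\qquad p_t\sim\mu(v_t)\sim\mu(\phi)a(t),\qquad \frac{v_t}{a(t)}\to\phi\ \text{ in }L^1(\nu).$$

*Proof.* For $t\ge\tau$ put $R_t=\|v_t\|_W/a(t)$ and $\delta_t=\nu(Wq(\cdot,v_t))$. By dominated convergence, $\delta_t\downarrow0$. Integrating (2.2) against $\nu$, and using that $v_t$ is nonincreasing in $t$, gives
$$1-se^{\alpha s}\delta_tR_t\le\frac{a(t+s)}{e^{\lambda s}a(t)}\le1\qquad(s\ge0).\tag{6.1}$$
Fix $n\ge1$ with $\varepsilon(n)\le\frac14$. From $v_{t+n}\le T_nv_t$ and (G),
$$e^{-\lambda n}\|v_{t+n}\|_W\le\bar\phi\,a(t)+\tfrac14\|v_t\|_W.\tag{6.2}$$

Suppose $R_t>4\bar\phi$ for all large $t$. Then (6.2) gives $\|v_{t+n}\|_W\le\frac12e^{\lambda n}\|v_t\|_W$ for all large $t$. This contradicts the last claim of Lemma 4.

So we can choose $t_*$ with $R_{t_*}\le4\bar\phi$ and $4\bar\phi\,ne^{\alpha n}\delta_{t_*}\le\frac12$. By (6.1), (6.2) and induction, $R_{t_*+jn}\le4\bar\phi$ for all $j\ge0$. Monotonicity of $v_t$ then gives $R_t\le R:=8\bar\phi e^{\alpha n}$ for all $t\ge t_*$. The first limit now follows from (6.1).

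For fixed $t$, (2.7) and dominated convergence give $\Delta(t,s)=o(a(s))$, since $X_t(W)$ is integrable. Hence
$$\limsup_{s\to\infty}\Big|\frac{p_{t+s}}{a(t+s)}-\mu(\phi)\Big|\le\varepsilon(t)R\,\mu(W).$$
Letting $t\to\infty$ gives the second claim. Taking $\mu=\delta_x$ shows that $v_t/a(t)\to\phi$ pointwise. Domination by $RW$ gives convergence in $L^1(\nu)$. ∎

The next lemma says that $V_t$ is asymptotically linear on small functions, however large $t$ is. Put
$$\Phi_{t,s}(f)=\frac{\mu\big(V_t(a(s)f)\big)}{p_{t+s}}.$$

**Lemma 7.** *For every $D>0$, $\sup_{0\le f\le DW}|\Phi_{t,s}(f)-\nu(f)|\to0$ as $\min(s,t)\to\infty$.*

*Proof. Step 1.* Fix $D,b>0$ and $u\in\mathbb R$. We claim that there are $n\ge1$ and $s_0$ such that
$$V_{t+2n}(a(s)f)\le v_{t+2n+s+u}+V_t\big(a(s+2n+b)W\big)\tag{6.3}$$
whenever $t\ge0$, $s\ge s_0$, $0\le f\le DW$ and $\nu(f)\le e^{\lambda u}$.

Put $a'=e^{\lambda n}a(s)$ and $g=\big(V_n(a(s)f)-v_{s+n+u}\big)^+$. By (G),
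$$V_n(a(s)f)\le a'\big(e^{\lambda u}\phi+D\varepsilon(n)W\big),\qquad g\le a'DC_1W.$$
By Lemma 6, $v_{s+n+u}/a'\to e^{\lambda u}\phi$ in $L^1(\nu)$ as $s\to\infty$. So $\nu(g)\le a'\big(D\varepsilon(n)\nu(W)+o(1)\big)$, uniformly in $f$. Using (G) again,
$$V_ng\le T_ng\le e^{2\lambda n}a(s)\big(C_2\varepsilon(n)+o(1)\big)W,\qquad C_2=D\big(\bar\phi\,\nu(W)+C_1\big).$$
Choose $n$ with $C_2\varepsilon(n)<e^{\lambda b}$. Then $V_ng\le a(s+2n+b)W$ for large $s$. Apply $V_{t+n}$ to the inequality $V_n(a(s)f)\le v_{s+n+u}+g$. Subadditivity gives (6.3).

*Step 2: a uniform bound.* Use (6.3) with $f=W$, $e^{\lambda u}=\nu(W)$ and $e^{\lambda b}=\frac14$. By Lemma 6 we may enlarge $s_0$ so that, for some $C_3$ and all $s\ge s_0$,
$$a(s+b)\le\tfrac12a(s),\qquad\mu(v_{s+u})\le C_3a(s),\qquad a(s)\le C_3a(s+2n).$$
Let $\Gamma(t)=\sup_{s\ge s_0}\mu(V_t(a(s)W))/a(t+s)$. Then $\Gamma\le C_1C_3\mu(W)$ on $[0,2n]$, and (6.3) gives $\Gamma(t+2n)\le C_3+\frac12\Gamma(t)$. Hence $\Gamma^*:=\sup_t\Gamma(t)<\infty$.

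*Step 3: the upper bound.* For arbitrary $D,u,b$, (6.3) and Lemma 6 now give
$$\limsup_{s,t\to\infty}\ \sup\big\{\Phi_{t,s}(f):0\le f\le DW,\ \nu(f)\le e^{\lambda u}\big\}\le e^{\lambda u}+\frac{\Gamma^*e^{\lambda b}}{\mu(\phi)}.$$
Let $b\to\infty$, and let $e^{\lambda u}$ run through an arbitrarily fine finite grid of $(0,D\nu(W)]$. This gives $\Phi_{t,s}(f)\le\nu(f)+o(1)$, uniformly over $0\le f\le DW$.

*Step 4: the lower bound.* Fix $M=e^{-\lambda u}$ with $u>0$, and put $g=(v_{s-u}/a(s)-f)^+$. By Lemma 6, $g\le2MRW$ for large $s$, and $\nu(g)=M-\nu(f\wedge M\phi)+o(1)$ uniformly in $f$. Subadditivity gives
$$v_{t+s-u}\le V_t(a(s)f)+V_t(a(s)g).$$
Integrate against $\mu$, divide by $p_{t+s}$, and apply Step 3 to $g$. We obtain
$$\Phi_{t,s}(f)\ge\nu(f\wedge M\phi)-o(1)\ge\nu(f)-\nu\big((DW-M\phi)^+\big)-o(1).$$
Let $M\to\infty$. ∎

**Proof of Theorem 3(i).** Consider the $N$ clusters of $X_{t+s}$ from Section 2, and let $s,t\to\infty$. Mark each cluster independently with probability $\frac12$. By Lemma 7, the probability that some cluster is marked is
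$$P_\mu\big[1-e^{-X_t(v_s)/2}\big]\le\mu\big(V_t(v_s/2)\big)=\big(\tfrac12+o(1)\big)p_{t+s}.$$
This probability is also at least $\frac12p_{t+s}+\frac14P_\mu(N\ge2)$. Hence $P_\mu(N\ge2)=o(p_{t+s})$.

For a Borel set $F\subset\mathcal M^\circ$, the probability that some cluster lies in $F$ is at most $\mu(V_t(L_s(\cdot,F)))$. Since $L_s(\cdot,F)\le v_s\le Ra(s)W$, Lemma 7 gives
$$Q^\mu_{t+s,0}(F)\le\frac{\nu L_s(F)}{a(s)}+o(1),$$
uniformly in $F$. Both $Q^\mu_{t+s,0}$ and $\nu L_s/a(s)$ are probabilities, so $\|Q^\mu_{t+s,0}-\nu L_s/a(s)\|\to0$.

Thus $(Q^\mu_{t,0})$ is Cauchy in total variation. Its limit $Q_{\infty,0}=\lim_s\nu L_s/a(s)$ does not depend on $\mu$. Passing to the limit in
$$\int Q^\mu_{t,0}(d\eta)\,P_\eta(X_r\in\cdot\cap\mathcal M^\circ)=\frac{p_{t+r}}{p_t}\,Q^\mu_{t+r,0}$$
shows that it is a QSD. We have $Q^\mu_{t,r}=(Q^\mu_{t,0})^{[r]}$, and $Y\mapsto Y^{[r]}$ is continuous in total variation. This proves the first limit.

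The density of $Q^\mu_{t,r}$ with respect to the law of $X_t$ is $P_\eta(X_r\ne0)/p_{t+r}$. By Lemma 6, as $r\to\infty$ it tends to $e^{-\lambda t}\eta(\phi)/\mu(\phi)$ whenever $\eta(W)<\infty$, hence almost everywhere. Scheffé's lemma gives the second limit. ∎

**Proof of Theorem 3(ii).** Fix $\theta>0$. All limits below are as $s,t\to\infty$, uniformly in $r\ge s$. Put $y_0=a(r)/a(s)\in(0,1]$ and
$$\Psi(y)=\Phi_{t,s}\big(\theta W+y\,v_r/a(r)\big),\qquad-\theta/R\le y\le1 .$$
By Lemmas 6 and 7, $\Psi(y)\to\theta\nu(W)+y$ uniformly. Concavity gives
$$\Psi(1)-\Psi(0)\le\frac{\Psi(y_0)-\Psi(0)}{y_0}\le\frac{\Psi(0)-\Psi(-\theta/R)}{\theta/R},$$
so $\Psi(y_0)-\Psi(0)\sim y_0$. By the Markov property and Lemma 6,
$$\int e^{-\theta a(s)\eta(W)}Q^\mu_{t,r}(d\eta)=\frac{e^{-p_{t+s}\Psi(0)}-e^{-p_{t+s}\Psi(y_0)}}{p_{t+r}}\sim\frac{y_0\,p_{t+s}}{p_{t+r}}\sim\frac{k(r)k(t+s)}{k(s)k(t+r)}.$$
The left side is at most $1$, so the difference between the two extreme sides tends to $0$. The right side does not depend on $\theta$. Finally, for $z\ge0$,
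$$e^{-\theta z}-e^{-\theta}\le1_{\{z\le1\}}\le e^{\theta}e^{-\theta z}.$$
Apply this with $z=a(s)\eta(W)$. Letting $\theta\to\infty$ in the lower bound and $\theta\to0$ in the upper bound proves the claim. ∎

## 7. Examples

In Examples 1 and 2, $\pi$ is arbitrary and $\inf\sigma^2>0$. We use the following consequence of [7, Theorem 5.2]. Let a nonexplosive elliptic diffusion on $\mathbb R^d$ have smooth coefficients. Suppose it has a $C^2$ function $\mathcal V\ge1$ with $\mathcal A\mathcal V\le-c\mathcal V+C1_F$, where $c>0$, $F$ is compact, and $\mathcal A$ acts as a differential operator. Then its semigroup converges exponentially fast in the operator norm associated with $\|\cdot\|_{\mathcal V}$.

**Example 1: super-Ornstein–Uhlenbeck processes.** Let $d\xi=dB-\xi\,dt$ on $\mathbb R^d$, and let $\beta\equiv\lambda<0$. Then $\phi=1$, $\nu$ is Gaussian, and the spine is $\xi$ itself. Condition (G) holds with $W=1+|x|^2$, and (A2) follows. Condition (SG) is the Gaussian Poincaré inequality. So all three theorems apply, and $\mathcal E<\infty$ is the exact criterion. Hypothesis (U) fails, since the convergence is not uniform in $x$.

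**Example 2: super-Brownian motion on $\mathbb R^d$.** Let $\beta=b-c$ with $b\in C_c^\infty(\mathbb R^d)$. Suppose that the top $\lambda_0$ of the $L^2$ spectrum of $\frac12\Delta+b$ satisfies $0<\lambda_0<c$.

Then $\lambda_0$ is a simple isolated eigenvalue, with a smooth, positive, exponentially decaying eigenfunction $\phi$. This gives (A1), with $\lambda=\lambda_0-c$ and $\nu\propto\phi\,dx$, and it gives (SG). The spine satisfies
$$\mathcal A(1/\phi)=(b-\lambda_0)/\phi .$$
Taking $\mathcal V=\bar\phi/\phi$ gives (G) with $W=1$, and hence (A2). Again all three theorems apply, and $\mathcal E<\infty$ is the exact criterion. Hypothesis (U) fails, because $T_t1$ is bounded away from zero and $\phi$ is not.

For the last example we need an integral test. It is the analogue in our setting of the return-time condition in [1].

**Proposition 8.** *Assume (A1)–(A3). Suppose that under $\tilde\Pi_o$ the spine splits into i.i.d. cycles, the first of length $\vartheta$, with $0<\tilde\Pi_o[\vartheta]<\infty$. Then $K>0$ if and only if*
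$$\int_0^\infty\tilde\Pi_o\Big[1\wedge\int_0^\vartheta h_y(\xi_s)\,ds\Big]dy<\infty .$$

*Proof.* Let $\chi_n$ be the integral of $h_n(\xi_s)$ over the $n$th cycle. By the law of large numbers, there are constants $0<c<C$ such that, a.s., the $n$th cycle lies in $[cn,Cn]$ for all large $n$. Hence, a.s.,
$$I^+_{1/C}<\infty\ \Rightarrow\ \sum_n\chi_n<\infty\ \Rightarrow\ I^+_{1/c}<\infty.$$
By Lemma 5, (a) is equivalent to $\sum_n\chi_n<\infty$ a.s. The $\chi_n$ are independent, so this is equivalent to $\sum_n\tilde\Pi_o[1\wedge\chi_n]<\infty$. Monotonicity of $h_y$ in $y$ turns this sum into the stated integral. ∎

**Example 3: a different threshold.** Let $p>1$ and $\kappa>0$. On $E=\mathbb R$ take
$$d\xi=dB-\frac p2\,\frac{\xi}{1+\xi^2}\,dt,\qquad\beta=-1,\qquad\sigma=1,\qquad\pi(x,\cdot)=e^{-|x|^\kappa}\delta_{\exp(|x|^\kappa)}.$$
Then $\phi=1$ and $\nu\propto(1+x^2)^{-p/2}dx$. Condition (A2) holds, because a positive recurrent regular diffusion on $\mathbb R$ converges in total variation from every point [18, §V.54]; see also [10]. Here $h_y(x)=1_{\{|x|^\kappa>y\}}$.

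Let a cycle run from $0$ until the first return to $0$ after a visit to $\{-1,1\}$. Its length has finite mean. The scale density is $(1+x^2)^{p/2}$, so a cycle reaches $|x|=l$ with probability of order $l^{-(p+1)}$. The drift is bounded. So after reaching $|x|=l+1$, the path stays in $\{|x|>l\}$ for one unit of time with probability bounded below, uniformly in $l$.

The integrand in Proposition 8 is therefore of order $y^{-(p+1)/\kappa}$ as $y\to\infty$. Also $\mathcal E=\int|x|^\kappa\nu(dx)$. Hence
$$K>0\iff\kappa<p+1,\qquad\qquad\mathcal E<\infty\iff\kappa<p-1 .$$
For $p-1\le\kappa<p+1$, the $L\log L$ condition fails, yet (a)–(e) and all the limit statements of Theorem 1 hold.

**Remark on methods.** The Poisson cluster representation was used by Li [12] to prove total variation ergodicity for superprocesses with immigration. The use of a two-sided stationary spine is taken from [15].
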